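\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssn}{{(n)}}
\newcommand{\ow}{\overline{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Heavy-Traffic Limit of a Polling Model with Several Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a polling model in which $M\ge2$ servers, possibly of different speeds, share $I>M$ queues. Service is exhaustive, a queue admits one server at a time, and every visit begins with a setup. A released server picks an unattended queue with probability proportional to its load. The branching structure of single-server polling is lost, and the fluid dynamics can be chaotic. We prove that near critical load, on either side of it, the total workload converges to a Bessel process with drift. In time average it is split among the queues according to the uniform distribution on the simplex, whatever the loads, the speeds and the number of servers. In steady state, the scaled workload vector converges with all moments to a gamma variable times a uniform point of the simplex, which gives the sojourn times in closed form. For one family of exponential service and setup times, we also find an exact product form at every subcritical load.

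\vspace{2ex}\textit{Keywords:} Multi-server polling, heavy traffic, averaging principle, Bessel process, chaotic fluid dynamics, entropy method, product form.

\vspace{2ex}\textit{MSC2020:} Primary 60K25, 60F17; Secondary 90B22, 37H30.
\end{abstract}

\section{Introduction}

A polling model is a set of queues that take turns in receiving service. Nearly all of the theory concerns a single server, although many of the underlying systems have several: parallel machines with changeovers, or optical access networks with several wavelengths. This paper determines the heavy-traffic behavior of a model with any number of servers and queues.

With one server, most exact results rest on the multitype branching process that the queue lengths form at polling instants, see Resing~\cite{Resing}. Random routing of the server was analysed by Kleinrock \& Levy~\cite{KL}. At critical load, Coffman, Puhalskii \& Reiman~\cite{CPR95,CPR98} proved an averaging principle for two queues: the total workload moves slowly as a diffusion, while the individual queues run rapidly through a periodic fluid trajectory. Van der Mei~\cite{Mei} obtained steady-state limits for cyclic branching-type models. In overload, Frolkova, Foss \& Zwart~\cite{FFZ} used the branching process to show that the fluid limit is one self-similar trajectory with a random phase. Their question, how a large backlog is distributed among the queues, is our starting point.

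With several servers, the time for which a queue is left alone depends on which of several concurrent visits ends first. This destroys the branching property, and little is known; see the survey by Borst \& Boxma~\cite{BB}. There are exact results for servers that move together as one group (Borst~\cite{Borst}), numerical studies and approximations (Ajmone Marsan {\it et~al.}~\cite{ADN}, Borst \& van der Mei~\cite{BM}), and stability results (Down~\cite{Down}, Foss \& Kovalevskii~\cite{FK}, Antunes {\it et~al.}~\cite{AFR}). We know of no heavy-traffic limit theorem for the individual queues when several servers share the queues but cannot attend the same one.

We prove such a theorem, and the limit is explicit. The total workload becomes a Bessel process with drift, and the vector of its shares is {\it uniformly distributed on the simplex}, however asymmetric the system is. For example, take $M$ servers of unit speed. Let queue~$j$ have arrival rate $\lambda_j$, service time $B_j$, setup time $B_j'$ and load $\rho_j$. As the total load increases to $M$, the mean sojourn time in queue~$i$ is asymptotic to
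\begin{equation}\label{eq:intro}
\frac{\sum_j\lambda_j\ex B_j^2+2(I-1)\sum_j\rho_j(1-\rho_j)\ex B_j'}{2I\rho_i\,(M-\sum_j\rho_j)}.
\end{equation}

The main difficulty is already present for two unit-speed servers and three queues of load $2/3$. Let the total amount of fluid be~$1$. Just after a switch, the unattended queue is empty, the newly attended one holds $y$, and the third holds $1-y$. At the next switch, $y$ is replaced by $2\min(y,1-y)$. This is the tent map. It has infinitely many invariant measures, which give different switching rates and hence different delays. So the fluid model does not determine the limit. One has to find out which measure is selected by the vanishing noise of the queueing process. For $M=I-1$ identical servers, the fluid model is the chaotic switched arrival system of Chase, Serrano \& Ramadge~\cite{CSR}. Its piecewise constant invariant density was found in all dimensions by Sch\"urmann \& Hoffmann~\cite{SH}.

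We allow phase-type service and setup times, and we assume that routing is random and proportional to the loads. This covers symmetric systems with uniform routing, and it is no restriction when $M=I-1$. For arbitrary loads it is a simple rule that uses no queue-length information. The excess or shortage of capacity tends to zero in our limit. Other routing rules and a fixed overload are not treated.

The proof has three ingredients. First, load-proportional routing makes Lebesgue measure invariant for the fluid dynamics, through a balance of boundary fluxes like the one behind event-chain Monte Carlo~\cite{MKK}. This yields a product measure that is almost invariant for the queueing process, except where two queues are nearly empty. Second, we bound the production of entropy relative to this measure, in the spirit of Guo, Papanicolaou \& Varadhan~\cite{GPV}. Most of the work lies in controlling the exceptional corners. The outcome is that limiting occupation measures have densities with square roots in $H^1$. Third, the fluid dynamics has no $H^1$ first integrals other than functions of the total workload. The role of $H^1$ first integrals is known from diffusions with a large incompressible drift~\cite{BHN,CKRZ}. We exclude them with a monotone quadratic form, a device from hyperbolic dynamics~\cite{Lew}.

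Section~\ref{sec:model} defines the model. Section~\ref{sec:billiard} relates it to a billiard in a simplex, and Section~\ref{sec:main} states the main results. Sections~\ref{sec:pf3} and~\ref{sec:pf4} contain the proofs. The exact product form is verified in the Appendix.

\paragraph{Notation}
For $x\in[0,\infty)^I$, we write $|x|=\sum_ix_i$, and $x_{(1)}\le\dots\le x_{(I)}$ are the ordered coordinates. The unit vectors are $e_i$. The integral of $V$ against a measure $\mu$ is $\mu(V)$. Positive constants $c,C$ may change from line to line. They depend only on the model, unless indicated otherwise. The index $n$ is always taken large enough.

\section{Model description}\label{sec:model}

\paragraph{Polling with several servers}
There are $I$ queues and $M$ servers, $2\le M<I$. Server~$m$ processes work at speed $v_m$. Each server is always at some queue, and no two are at the same one. A queue with a server is {\it attended}; the others are {\it free}. The {\it configuration} $s=(s_1,\dots,s_I)$ lists the speed available at each queue, so it is a rearrangement of $(v_1,\dots,v_M,0,\dots,0)$.

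A visit consists of a setup, followed by service in order of arrival until the queue is empty. The server then {\it switches} at once to one of the $I-M$ free queues. A switch from $i$ to $j$ changes $s$ into $s^{ij}$, the vector with coordinates $i$ and $j$ exchanged.

\paragraph{Load-proportional routing}
Fix positive nominal loads $\rho=(\rho_1,\dots,\rho_I)$, and put $\Lambda(s):=\sum_{j:s_j=0}\rho_j$.

\begin{definition}
Routing is {\it load-proportional} if a server that switches in configuration~$s$ goes to the free queue~$j$ with probability $\rho_j/\Lambda(s)$, independently of the past.
\end{definition}

\paragraph{Stochastic assumptions}
We consider a sequence of systems with this routing. In system~$n$, customers arrive to queue~$i$ in a Poisson stream of rate $\lambda_i^\ssn$. Each of them requires an amount of work distributed as $B_i$. Each setup at queue~$i$ requires an amount of work distributed as $B_i'$. All these primitives are independent. Put $\rho_i^\ssn:=\lambda_i^\ssn\ex B_i$.

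\begin{assumption}\label{ass:load}
For all $i$, $\lambda_i^\ssn=\lambda_i+O(1/n)$ and $\lambda_i\ex B_i=\rho_i<\min_mv_m$. Moreover, $\sum_i\rho_i=\sum_mv_m$ and
\[
\theta_n:=n\Big(\sum_mv_m-\sum_i\rho_i^\ssn\Big)\to\theta\in\mathbb R.
\]
\end{assumption}

\begin{assumption}\label{ass:ph}
The variables $B_i$ and $B_i'$ are sums of independent random numbers $\beta_i\ge1$ and $\beta_i'\ge1$ of i.i.d.\ exponential stages of mean one. The $\beta_i$ and $\beta_i'$ have finite exponential moments of some positive order, and the law of $\beta_i$ is aperiodic.
\end{assumption}

\begin{remark}
Assumption~\ref{ass:ph} covers all phase-type distributions on $(0,\infty)$. Uniformize them at a common rate above all phase rates, and choose the unit of work accordingly.
\end{remark}

We measure the workload of queue~$i$ by the number $X_i(t)$ of its outstanding stages, including those of a current setup. Put $W:=|X|$, and let $S(t)$ be the configuration. Then $Z=(S,X)$ is a Markov chain. Its generator $L$ has the following transitions from $z=(s,x)$:
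\[
\begin{array}{lll}
\text{to }(s,x+ke_i)&\text{at rate }\lambda_i^\ssn\pr\{\beta_i=k\},&\\
\text{to }(s,x-e_i)&\text{at rate }s_i,&\text{if }x_i\ge2,\\
\text{to }(s^{ij},x-e_i+ke_j)&\text{at rate }s_i\rho_j\pr\{\beta_j'=k\}/\Lambda(s),&\text{if }x_i=1,\ s_j=0.
\end{array}
\]
A pair $(s,x)$ is a {\it state} if $x_i\ge1$ at each attended queue, and $x_i$ is a (possibly empty) sum of possible values of $\beta_i$ at each free queue. We have
\begin{equation}\label{eq:Xi}
LW=-\frac{\theta_n}{n}+\Xi,\qquad \Xi(s,x):=\sum_is_i\ind\{x_i=1\}\sum_{j:s_j=0}\frac{\rho_j\ex B_j'}{\Lambda(s)}.
\end{equation}

\section{Connection with a billiard}\label{sec:billiard}

On the fluid scale, the workload vector $y$ moves with velocity $\rho-s$ until it hits a face $\{y_i=0\}$. There a switch changes the velocity. Since $|y|$ is conserved, this is a billiard in a simplex with a random reflection rule. By Assumption~\ref{ass:load},
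\begin{equation}\label{eq:Lambda}
\Lambda(s)=\sum_{j:s_j>0}(s_j-\rho_j).
\end{equation}
Define a probability distribution on configurations by
\begin{equation}\label{eq:pi}
\pi(s):=\text{const}\cdot\frac{\Lambda(s)}{\prod_{i=1}^I|\rho_i-s_i|}.
\end{equation}
The first lemma says that, under $\pi(s)\,dy$, the flux entering a configuration through a face equals the flux that the switches supply.

\begin{lemma}\label{lem:balance}
If $s_i=0<s_j$, then
\begin{equation}\label{eq:balance}
\pi(s^{ij})(s_j-\rho_i)\frac{\rho_j}{\Lambda(s^{ij})}=\pi(s)\rho_i\frac{s_j-\rho_j}{\Lambda(s)}.
\end{equation}
The sum of \eqref{eq:balance} over the attended queues $j$ is $\pi(s)\rho_i$. Moreover, $\sum_s\pi(s)s_i=\rho_i$.
\end{lemma}

The second lemma singles out $\pi(s)\,dy$ among the invariant measures of the billiard by its regularity.

\begin{lemma}\label{lem:rigid}
Let $A>0$ and $O=\{y\in(0,\infty)^I:|y|<A\}$. Let functions $G(s,\cdot)\in H^1(O)$ satisfy $(\rho-s)\cdot\nabla G(s,\cdot)=0$. Suppose that $G(s,\cdot)$ and $G(s^{ij},\cdot)$ have the same trace on $\{y_i=0\}$ whenever $s_i>0=s_j$. Then $G(s,y)$ is a.e.\ a function of $|y|$ alone.
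\end{lemma}

We now adapt $\pi(s)\,dy$ to the chain. Let $\nu_{i,0}(x)$ be $\ex\beta_i$ times the probability that the random walk with steps $\beta_i$, started at $0$, visits $x$. For a speed $v>0$, let $\nu_{i,v}(x)$ be the stationary probability that queue~$i$, permanently served at speed $v$ and without setups, holds fewer than $x$ stages. Define the {\it reference measure}
\[
\nu(s,x):=\pi(s)\prod_{i=1}^I\nu_{i,s_i}(x_i).
\]

\begin{lemma}\label{lem:nu}
On the state space, $c\le\nu\le C$, and $h:=(\nu L)/\nu$ satisfies
\[
|h(s,x)|\le C_0(1+x_{(2)})^{-3}+\frac Cn\,\ind\{x_{(1)}=0\}
\]
for a constant $C_0$.
\end{lemma}

The three lemmas are proved in Section~\ref{sec:pf3}.

\section{Heavy-traffic limit}\label{sec:main}

The limits are expressed through the constants
\[
\sigma^2:=\sum_i\lambda_i\ex B_i^2,\qquad b:=(I-1)\sum_i\rho_i\,\pi\{s_i=0\}\,\ex B_i',\qquad\alpha:=1+\frac{2b}{\sigma^2}.
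\]
Let $S_*$ have law $\pi$, and let $U$ be an independent uniform point of the simplex $\{y\ge0:|y|=1\}$. For a function $\varphi(s,y)$, put $\overline\varphi(w):=\ex\varphi(S_*,wU)$. Introduce the scaled processes
\[
\ow^\ssn(t):=W(n^2t)/n,\qquad\overline Z^\ssn(t):=(S(n^2t),X(n^2t)/n).
\]

\begin{theorem}\label{th:process}
Let $\theta\in\mathbb R$, and let $\ow^\ssn(0)$ converge in distribution. Then $\ow^\ssn$ converges in distribution in $D[0,\infty)$ to $\ow=\sqrt Y$, where
\begin{equation}\label{eq:sde}
dY=(\alpha\sigma^2-2\theta\sqrt Y)\,dt+2\sigma\sqrt Y\,d\mathcal B
\end{equation}
and $\mathcal B$ is a standard Brownian motion. For every bounded continuous $\varphi$ and every $T$,
\begin{equation}\label{eq:averaging}
\sup_{t\le T}\Big|\int_0^t\big(\varphi(\overline Z^\ssn(u))-\overline\varphi(\ow^\ssn(u))\big)\,du\Big|\to0\quad\text{in probability.}
\end{equation}
\end{theorem}

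\begin{remark}
The case $\theta<0$ includes slightly overloaded systems that start without customers. For one cyclic server, the limiting shares of the queues lie on a closed curve~\cite{FFZ}. Here they fill the simplex uniformly.
\end{remark}

For $\theta>0$, the limit also describes the steady state. Let $\Gamma$ be independent of $(S_*,U)$ and gamma distributed with shape $\alpha$ and rate $2\theta/\sigma^2$.

\begin{theorem}\label{th:stationary}
Let $\theta>0$. For large $n$, the chain $Z$ has a unique stationary distribution. Under it,
\[
(S,X/n)\to(S_*,\Gamma U)\quad\text{in distribution and with all moments.}
\]
The stationary sojourn time $T_i$ of a queue~$i$ customer satisfies
\[
\frac{T_i}{n}\to\frac{\Gamma U_i}{\rho_i}\quad\text{in distribution},\qquad\frac{\ex T_i}{n}\to\frac{\sigma^2+2b}{2\theta I\rho_i}.
\]
\end{theorem}

\begin{remark}
For unit speeds, Lemma~\ref{lem:balance} gives $\pi\{s_i=0\}=1-\rho_i$, and \eqref{eq:intro} follows.
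\end{remark}

For one family of parameters, no limit is needed.

\begin{proposition}\label{prop:exact}
Let all speeds equal $1$, with $\rho_i<1$ and $\sum_i\rho_i=M$. Let the arrival rates be $q\rho_i$, where $0<q<1$. Let $\beta_i=1$ and $\pr\{\beta_i'=k\}=(1-\rho_i)\rho_i^{k-1}$, so that services and setups are exponential with rates $1$ and $1-\rho_i$. Then, in steady state, $S$ has law $\pi$ and the $X_i$ are independent given $S$. At a free queue, $X_i$ has the geometric law $(1-q)q^x$, $x\ge0$. At an attended queue, it is such a geometric variable plus an independent copy of $\beta_i'$.
\end{proposition}

In this family $\alpha=I$, so the coordinates of $\Gamma U$ are i.i.d.\ exponential. This agrees with letting $q\uparrow1$ in the proposition.

\section{Proofs for Section~\ref{sec:billiard}}\label{sec:pf3}

\subsection{Proof of Lemma~\ref{lem:balance}}
Passing from $s$ to $s^{ij}$ replaces the factors $\rho_i(s_j-\rho_j)$ in the denominator of \eqref{eq:pi} by $(s_j-\rho_i)\rho_j$. This gives \eqref{eq:balance}, and \eqref{eq:Lambda} gives its sum over $j$. Summing also over all $s$ with $s_i=0$, we obtain
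\[
\sum_{s:s_i>0}\pi(s)(s_i-\rho_i)=\sum_{s:s_i=0}\pi(s)\rho_i,
\]
which is the last claim.\qed

\subsection{Proof of Lemma~\ref{lem:rigid}}
A {\it chord} is a configuration $s$ together with a maximal segment of $O$ in the direction $\rho-s$. It starts on the face of a free queue and ends on the face of an attended queue. Give the set of chords the finite flux measure. If a chord is described by an endpoint on $\{y_i=0\}$, this measure is $\pi(s)|\rho_i-s_i|\prod_{k\ne i}dy_k$, and both endpoints give the same result. By Lemma~\ref{lem:balance}, the normalized flux measure makes the successive chords of the billiard a stationary Markov chain.

The function $G(s,\cdot)$, and hence its gradient $\xi$, is constant along almost every chord. Use affine coordinates with one axis along $\rho-s$ and the others in the face $\{y_i=0\}$. In them, $G(s,\cdot)$ does not depend on the first coordinate. So its trace is locally in $H^1$ on the open face, with partial derivatives $\xi_k$, $k\ne i$.

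Consider a switch of a server of speed $v=s_i$ from $i$ to $j$. Let $\xi$ and $\xi'$ be the gradients before and after it. The traces agree, so a.s.\ $\xi_k'=\xi_k$ for $k\ne i$. Subtracting $(\rho-s)\cdot\xi=0$ from $(\rho-s^{ij})\cdot\xi'=0$ gives
\[
v\xi_j=\rho_i\xi_i'+(v-\rho_i)\xi_i.
\]
Hence the quantity $\sum_k(\rho_k-s_k)\xi_k^2$ changes at the switch by
\[
\rho_i(\xi_i')^2+(v-\rho_i)\xi_i^2-v\xi_j^2=\frac{\rho_i(v-\rho_i)}{v}(\xi_i'-\xi_i)^2\ge0.
\]
A non-decreasing stationary sequence is a.s.\ constant. So $\xi'=\xi$ and $\xi_j=\xi_i$ at every switch.

Each free queue is chosen with positive probability. Therefore $\xi$ takes one common value at all free queues and at the next queue to be emptied. That queue becomes free, so the common value never changes. The durations of the chords are positive and stationary, so their sum is infinite, and every attended queue is eventually emptied. Thus all coordinates of $\xi$ are equal, and $G(s,\cdot)$ is a function of $|y|$. Switches connect all configurations, so the trace condition shows that this function does not depend on $s$.\qed

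\subsection{Proof of Lemma~\ref{lem:nu}}
Uniformly in $n$, we have $|\nu_{i,v}(x)-1|\le Ce^{-cx}$. For $v=0$ this is Kendall's renewal theorem \cite[Theorem~15.1.1]{MT}. For $v>0$ it is the exponential tail bound for a stable queue, since $\rho_i<v$. Also $\nu_{i,v}(x)\ge\nu_{i,v}(1)=1-\rho_i^\ssn/v$ for $v>0$ and $x\ge1$. The bounds on $\nu$ follow.

The renewal equation and the level-crossing identity read
\begin{align}
\lambda_i^\ssn\big(\ex\nu_{i,0}(x-\beta_i)-\nu_{i,0}(x)\big)&=-\rho_i^\ssn\ind\{x=0\},\nonumber\\
\lambda_i^\ssn\big(\ex\nu_{i,v}(x-\beta_i)-\nu_{i,v}(x)\big)+v\big(\nu_{i,v}(x+1)-\nu_{i,v}(x)\big)&=0,\qquad v>0,\ x\ge1.\label{eq:single}
\end{align}
So only the empty queues contribute to $\nu L$. Adding the inflow from switches and using \eqref{eq:balance}, we get
\begin{equation}\label{eq:h}
h(s,x)=\sum_{i:x_i=0}\Big(-\lambda_i^\ssn+\lambda_i\sum_{j:s_j>0}\frac{s_j-\rho_j}{\Lambda(s)}\cdot\frac{s_j-\rho_i^\ssn}{s_j-\rho_i}\cdot\frac{\ex\nu_{j,0}(x_j-\beta_j')}{\nu_{j,s_j}(x_j)}\Big).
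\end{equation}
The first fractions sum to one, the second is $1+O(1/n)$, and the third is $1+O(e^{-cx_j})$. Since $x_j\ge x_{(2)}$ in each term, the lemma follows.\qed

\section{Proofs for Section~\ref{sec:main}}\label{sec:pf4}

After fixing notation, we prove the entropy estimate and a local averaging principle in Section~\ref{sec:prelim}. The two theorems are then derived from these.

\subsection{Additional notation}

\paragraph{Dirichlet form}
For a function $g$ on states, put
\[
\cE(g):=\sum_{z\ne z'}\nu(z)L(z,z')(g(z')-g(z))^2.
\]
Choose $l_0\ge1$ such that $\nu_{i,0}(x)>0$ for all $i$ and all $x\ge l_0$. If $x\in\mathbb Z_+^I$ and $(s,x)$ is not a state, set $g(s,x):=g(s,x\vee l_0)$, with the maximum taken coordinate-wise. By aperiodicity, two states with the same configuration and at bounded distance lead to a common state by boundedly many arrivals of bounded size. Hence
\begin{equation}\label{eq:elliptic}
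\|\nabla g\|^2\le C\cE(g),
\end{equation}
where $\nabla$ is the lattice gradient in $x$ and $\|\cdot\|$ is the $\ell^2$-norm.

We use two standard inequalities. The first is for a function on an interval of $m$ integers, and the second (Sobolev's) for a function on a cube of side $m$ in $\mathbb Z^k$, $k\ge3$:
\begin{align}
\max\phi^2&\le m^{-1}\|\phi\|^2+2\|\phi\|\,\|\nabla\phi\|,\label{eq:1d}\\
\|\phi\|_{2k/(k-2)}^2&\le C(\|\nabla\phi\|^2+m^{-2}\|\phi\|^2).\label{eq:sob}
\end{align}

\paragraph{Stopped chain}
Let $1\le r\le n$ and $R\ge r$. Let $\Omega$ be a set of states on which $|x|\ge r$ and $x$ lies in a fixed cube of side $R$. Start $Z$ from any sub-probability law on $\Omega$, and let $\tau$ be the exit time from $\Omega$. Put
\[
\mu_t(z):=\pr\{Z(t)=z,\,t<\tau\},\quad f_t:=\mu_t/\nu,\quad\eps:=R^{-I},\quad g_t:=\sqrt{\eps+f_t}-\sqrt\eps.
\]
Constants will not depend on $r$, $R$, $\Omega$ or the initial law. Note that
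\begin{equation}\label{eq:fg}
g_t^2\le f_t\le2g_t^2+\eps\ind_\Omega.
\end{equation}
Apply \eqref{eq:1d} in each coordinate direction. For $m\ge l_0$ and $p_t:=\mu_t\{x_{(1)}\le m\}$, this gives
\begin{equation}\label{eq:trace}
\mu_t\{x_{(1)}\le1\}\le C\big(R^{-1}+p_t/m+\sqrt{p_t\,\cE(g_t)}\big).
\end{equation}
Letting $m\to\infty$ shows that the left side is at most $C(R^{-1}+\sqrt{\cE(g_t)})$.

Let $\Delta(u)$ be the sum of the $\ell^1$-sizes of the jumps of $X$ during a time interval of length $u$. From any starting state,
\begin{equation}\label{eq:disp}
\ex e^{c\Delta(u)}\le e^{Cu}.
\end{equation}

\paragraph{Local chains}
Let $J$ be a non-empty proper subset of the queues. The {\it local chain} has states $(s,x_J)$. It moves like $(S,X_J)$, except that the queues outside $J$ never empty. Denote its generator by $L_J$ and its semigroup by $P_t^J$, and put $\nu_J:=\pi(s)\prod_{i\in J}\nu_{i,s_i}(x_i)$.

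Formula \eqref{eq:h} holds for $h_J:=(\nu_JL_J)/\nu_J$, with $i$ restricted to $J$ and the third fraction replaced by $1$ for $j\notin J$. So, for $|J|\ge2$,
\[
h_J\le\kappa_J+C/n,\qquad\kappa_J:=C_0(1+\text{the second smallest coordinate of }x_J)^{-3}.
\]
Let $\widetilde P_t^J$ be the semigroup of the local chain killed at rate $\kappa_J$.

\subsection{Preliminary results}\label{sec:prelim}

The first lemma says that the chain passes through corners at a positive speed.

\begin{lemma}\label{lem:local}
\textup{(a)} For $d\ge1$ and any starting state, the expected total time that the local chain spends in $\{\max_{i\in J}x_i\le d\}$ is at most $Cd$.

\textup{(b)} If $|J|\ge2$, $V\ge0$ and $t\le n$, then $\sum_z\widetilde P_t^JV(z)\le C\sum_zV(z)$.

\textup{(c)} If $|J|=2$, $i\in J$ and $V\ge0$, then for every $l$,
\[
\sum_{z:\,x_i=l}\int_0^n\widetilde P_t^JV(z)\,dt\le C\sum_zV(z).
\]
\end{lemma}

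\begin{proof}
(a) No server ever enters $J$. As long as some queue outside $J$ is free, each switch takes a server out of $J$ with probability at least $c$. So the number of switches in this period has a bounded mean. Between switches, a fixed coordinate $x_i$ moves as a random walk whose drift $\rho_i^\ssn-s_i$ is bounded away from zero. Such a walk spends an expected time of at most $Cd$ in $[0,d]$.

Once all queues outside $J$ are attended, the total speed in $J$ is strictly less than $\sum_{i\in J}\rho_i$, by Assumption~\ref{ass:load}. Setups only add work. So from then on the increments of $|x_J|$ dominate those of a random walk with drift at least $c$, and the same bound holds.

(b) Let $\widehat Z$ be the chain with jump rates $\nu_J(z)L_J(z,z')/\nu_J(z')$ from $z'$ to $z$. Its total jump rate is that of the local chain plus $h_J$. Reversing paths therefore gives
\[
\nu_J(z)\widetilde P_t^J(z,z')=\nu_J(z')\,\ex_{z'}\Big[\exp\Big(\int_0^t(h_J-\kappa_J)(\widehat Z(u))\,du\Big);\ \widehat Z(t)=z\Big].
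\]
Thus $\widetilde P_t^J(z,z')\le C\,\pr_{z'}\{\widehat Z(t)=z\}$ for $t\le n$, which proves (b).

(c) It now suffices to bound the expected time that $\widehat Z$ spends in $\{x_i=l\}$. A reversed switch brings a server from an attended queue $j$ to an empty queue of $J$. Its rate is the corresponding term of \eqref{eq:h}. This is at most $C$, and at least $c$ if $j\notin J$. When a queue of $J$ is empty, some $j\notin J$ is attended, because $M\ge2$. So each reversed switch raises the number of servers in $J$ with probability at least $c$. This number never falls, and hence the number of reversed switches has a bounded mean.

Consider a period between reversed switches. If queue~$i$ is free, $x_i$ only decreases. It does so at rate $\lambda_i^\ssn$ while $x_i>0$, and at $x_i=0$ the period ends at rate at least $c$. If queue~$i$ is attended at speed $v$, then by \eqref{eq:single}, $x_i$ moves as the $\nu_{i,v}$-reversal of the forward walk killed at zero. That walk has a bounded Green function. So does its reversal, since $c\le\nu_{i,v}\le1$. In both cases the expected time at $l$ during the period is bounded.
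\end{proof}

We next bound the time spent in the corners, where $\nu$ fails to be invariant. Put
\[
d_k:=\min(1+x_{(k)},r),\qquad V_2:=d_2^{-3},\qquad V_k:=d_k^{-2}\quad(3\le k\le I).
\]
With the weight $\omega(t):=(t+r)/r^2$, define the finite quantities
\[
\av V:=\int_0^{4r^2}\omega(t)\mu_t(V)\,dt,\qquad\cK:=\int_0^{4r^2}\omega(t)\cE(g_t)\,dt.
\]

\begin{lemma}\label{lem:corner}
For every $\delta>0$, $\av{V_2}\le\delta\cK+C_\delta$.
\end{lemma}

\begin{proof}
We show that, for $2\le k<I$ and every $\delta>0$,
\begin{equation}\label{eq:step}
\av{V_k}\le\delta(\cK+\av{V_2})+C_\delta(1+\av{V_{k+1}}).
\end{equation}
On $\Omega$ we have $d_I\ge r/I$, so $\av{V_I}\le C$. Downward induction then gives $\av{V_k}\le\delta(\cK+\av{V_2})+C_\delta$ for all $k$ and $\delta$, and $k=2$ yields the lemma.

\paragraph{Separation of scales}
Let $\eta\le1/16$, to be chosen later. Where $d_k>\eta d_{k+1}$, we have $V_k\le\eta^{-2}V_{k+1}$. Split the other states into sets $A_{J,D}$. Here $J$ indexes the $k$ smallest coordinates, and $D$ is the power of two with $D\le d_{k+1}<2D$. Then $8\le D\le r$, and on $A_{J,D}$ the function $V_k$ equals
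\[
V^{J,D}:=(1+\max_{i\in J}x_i)^{-p}\,\ind\{1+\max_{i\in J}x_i\le2\eta D\},
\]
where $p=3$ if $k=2$ and $p=2$ otherwise. We have
\begin{equation}\label{eq:dyadic}
V^{J,D}\le\sum_{d}4d^{-2}\,\ind\{1+\max_{i\in J}x_i\le d\},
\end{equation}
where $d$ runs over the powers of two in $[1,4\eta D]$. By Lemma~\ref{lem:local}(a),
\begin{equation}\label{eq:green}
\int_0^\infty P_t^JV^{J,D}\,dt\le C.
\end{equation}
Introduce also the larger set
\[
B_{J,D}:=\Big\{\max_{i\in J}x_i<D/2,\quad D/2<\min\big(1+\min_{i\notin J}x_i,\ r\big)\le3D\Big\}.
\]
It is the product of a cube in $x_J$ and a set in the other coordinates. The sets $B_{J,D}$ have bounded overlap, and $D^{-2}\le9V_{k+1}$ on $B_{J,D}$.

\paragraph{Looking back in time}
The times $t\le r$ contribute at most $2$ to $\av{V_k}$. For $t>r$, consider the event $\{Z(t)\in A_{J,D},\,t<\tau\}$ and the window $[t-u,t]$. Here $u\le\gamma D$, and $\gamma\le1$ is a small constant. The weight $\omega$ varies by a factor of at most $2$ on the window.

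Suppose first that the jumps in the window have total size $\Delta>D/4$. If the window starts at $z$, then also $\Delta\ge d_{k+1}(z)-2D$, and so $\Delta\ge(D+d_{k+1}(z))/13$. By \eqref{eq:disp}, for small $\gamma$ this has conditional probability at most $e^{-c(D+d_{k+1}(z))}$. Summed over $J$ and $D$, these events contribute at most $C\av{V_{k+1}}$.

If $\Delta\le D/4$, the chain stays in $B_{J,D}$ throughout the window, and $(S,X_J)$ follows the local chain. Let $K$ be the integral of $\kappa_J$ over the window. For any $m>0$,
\[
1\le e^me^{-K}+K/m.
\]
For the term $e^me^{-K}$, apply the Markov property at time $t-u$. Its contribution is at most $2e^m\av{\ind_{B_{J,D}}\widetilde P_u^JV^{J,D}}$. For the term $K/m$, apply the Markov property at the time at which $\kappa_J$ is evaluated, and integrate over $t$ using \eqref{eq:green}. Its contribution is at most $(C/m)\av{\ind_{B_{J,D}}\kappa_J}$.

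Now average over $u\in[0,\gamma D]$, sum over $J$ and $D$, and use $\kappa_J\le C_0V_2$. This gives
\begin{equation}\label{eq:back}
\av{V_k}\le2+C\eta^{-2}\av{V_{k+1}}+\frac Cm\av{V_2}+2e^m\av{\widetilde V},
\end{equation}
where
\[
\widetilde V:=\sum_{J,D}\ind_{B_{J,D}}\widetilde V^{J,D},\qquad\widetilde V^{J,D}:=\frac1{\gamma D}\int_0^{\gamma D}\widetilde P_u^JV^{J,D}\,du.
\]
We set $\widetilde V^{J,D}=0$ off the state space of the local chain.

\paragraph{Bound on the averaged potential}
Let $\delta'>0$. We claim that, for small $\eta$, every $s$ and every function $\phi$ on the cube $\{\max_{i\in J}x_i<D/2\}$,
\begin{equation}\label{eq:form}
\sum_{x_J}\widetilde V^{J,D}(s,x_J)\phi(x_J)^2\le\delta'\|\nabla\phi\|^2+C_{\delta'}D^{-2}\|\phi\|^2.
\end{equation}

If $k=2$, then $V^{J,D}$ has a bounded sum. By Lemma~\ref{lem:local}(c), the sum of $\widetilde V^{J,D}$ along each line $\{x_i=l\}$ is at most $C/D$. Applying \eqref{eq:1d} on each line bounds the left side of \eqref{eq:form} by $C(D^{-2}\|\phi\|^2+D^{-1}\|\phi\|\|\nabla\phi\|)$, which suffices.

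If $k\ge3$, apply the same time average of $\widetilde P_u^J$ to one indicator in \eqref{eq:dyadic}. By Lemma~\ref{lem:local}(a) and (b), the result has maximum at most $Cd/D$ and sum at most $Cd^k$. So its $\ell^{k/2}$-norm is at most $Cd^2(d/D)^{1-2/k}$. Summing over $d$ gives $\|\widetilde V^{J,D}\|_{k/2}\le C\eta^{1-2/k}$. Now \eqref{eq:form} follows from H\"older's inequality and \eqref{eq:sob}.

Sum \eqref{eq:form} over the remaining coordinates and over $s,J,D$. For finitely supported $\phi(s,x)$, we get
\[
\sum\widetilde V\phi^2\le C\delta'\|\nabla\phi\|^2+C_{\delta'}\sum V_{k+1}\phi^2.
\]
In view of \eqref{eq:fg}, we apply this to two functions. For $\phi=g_t$, we have \eqref{eq:elliptic} and $\sum V_{k+1}g_t^2\le C\mu_t(V_{k+1})$. The second function is $\phi=\sqrt\eps\,(1-\mathrm{dist}/R)^+$, where dist is the distance to the cube containing $\Omega$. It satisfies $\|\nabla\phi\|^2\le CR^{-2}$. It also satisfies $\sum V_{k+1}\phi^2\le Cr^{-2}$, since the average of $(1+x_{(3)})^{-2}$ over a cube of side $3R$ is at most $CR^{-2}$. Therefore
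\[
\av{\widetilde V}\le C\delta'\cK+C_{\delta'}(1+\av{V_{k+1}}).
\]
Insert this into \eqref{eq:back}. Choosing first $m$, then $\delta'$, and then $\eta$ gives \eqref{eq:step}.
\end{proof}

The next lemma is the key estimate of the paper.

\begin{lemma}\label{lem:energy}
We have
\begin{align}
\int_{r^2}^{4r^2}\cE(g_t)\,dt&\le C\log(2R/r),\label{eq:energy}\\
\int_0^{r^2}\mu_t\{x_{(1)}\le1\}\,dt&\le Cr\sqrt{\log(2R/r)}.\label{eq:switches}
\end{align}
\end{lemma}

\begin{proof}
Put $\psi_t:=\log(1+f_t/\eps)$ and
\[
H(t):=\nu\big((\eps+f_t)\psi_t-f_t\big).
\]
Then $0\le H(t)\le\mu_t(\psi_t)$. As $\psi_t$ vanishes off the finite set $\Omega$,
\[
H'(t)=\mu_t(L\psi_t)=\nu\big((\eps+f_t)L\psi_t\big)-\eps\,\nu(L\psi_t).
\]
The inequality $F\log(F'/F)\le F'-F-(\sqrt{F'}-\sqrt F)^2$ gives
\[
H'(t)\le-\cE(g_t)+\nu\big(h\,(f_t-\eps\psi_t)\big)\le-\cE(g_t)+\mu_t(|h|).
\]
By Lemma~\ref{lem:nu} and \eqref{eq:trace},
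\[
H'(t)\le-\tfrac34\cE(g_t)+C_0\mu_t(V_2)+Cr^{-2}.
\]
Multiply by $\omega$, integrate by parts and use Lemma~\ref{lem:corner}:
\begin{equation}\label{eq:K}
\tfrac12\cK\le\frac{H(0)}{r}+\frac1{r^2}\int_0^{4r^2}H(t)\,dt+C.
\end{equation}
Since $f_0\le C$, we have $H(0)/r\le C\log(2R)/r\le C\log(2R/r)$.

To bound $H(t)$, let $p=2/(I-2)$. Where $f_t>\eps$, we have $f_t\le Cg_t^2$. So \eqref{eq:elliptic} and \eqref{eq:sob}, with $k=I$ and $m\to\infty$, give
\[
\mu_t\big((f_t/\eps)^p\big)\le1+C\eps^{-p}\sum g_t^{2+2p}\le1+C\big(R^2\cE(g_t)\big)^{1+p}.
\]
By Jensen's inequality, $H(t)\le C\log(2+R^2\cE(g_t))$. Since $\log(2+yy')\le\delta y+\log(2+y'/\delta)$ for $y,y'\ge0$ and $\delta>0$,
\[
H(t)\le\tfrac14\,t\,\cE(g_t)+C\log(2+R^2/t).
\]
As $t/r^2\le\omega(t)$, \eqref{eq:K} now yields $\cK\le C\log(2R/r)$. This proves \eqref{eq:energy}.

For \eqref{eq:switches}, apply \eqref{eq:energy} with $r_j=2^{-j}r$ in place of $r$, for all $j\ge1$ with $r_j\ge1$. By \eqref{eq:trace} and the Cauchy--Schwarz inequality, the interval $[r_j^2,4r_j^2]$ contributes at most $Cr_j\sqrt{\log(2R/r_j)}$. The part of $[0,r^2]$ not covered has length at most $4$. Summing over $j$ finishes the proof.
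\end{proof}

We can now average. Let $\varphi$ and $\chi$ be bounded and continuous, and let $\Psi_n$ be either of the functions
\begin{equation}\label{eq:Psi}
\varphi(s,x/n)-\overline\varphi(|x|/n),\qquad\chi(|x|/n)\Big(n\,\Xi(s,x)-\frac{b}{|x|/n}\Big).
\end{equation}

\begin{lemma}\label{lem:average}
Fix $0<a<1<A$ and $T>0$, and let $\Omega=\{an\le|x|\le An\}$. Then
\[
\sup_{z\in\Omega}\ \sup_{t\le T}\ \ex_z\Big(\frac1{n^2}\int_0^{tn^2\wedge\tau}\Psi_n(Z(u))\,du\Big)^2\to0.
\]
\end{lemma}

\begin{proof}
Here constants may depend on $a,A,T,\varphi,\chi$. Take $R=An$. Lemma~\ref{lem:energy} holds for all $1\le r\le an$, and it can be applied from any starting time. Hence, for each $\delta>0$,
\begin{equation}\label{eq:total}
\int_{\delta n^2}^{Tn^2}\cE(g_u)\,du\le C_\delta.
\end{equation}
We have $|\Psi_n|\le C(1+n\ind\{x_{(1)}\le1\})$ on $\Omega$. By \eqref{eq:trace}, \eqref{eq:switches} and \eqref{eq:total}, the integral $n^{-2}\int_0^{Tn^2}\mu_u(|\Psi_n|)\,du$ is bounded. Its part over $[0,\delta n^2]$ is small with $\delta$, uniformly in $z$ and large $n$.

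By the Markov property, the second moment in the lemma is at most a constant times the supremum of the absolute first moment. So it suffices to show that $\nu(\overline f_n\Psi_n)\to0$, where
\[
\overline f_n:=\frac1{n^2}\int_{\delta n^2}^{t_nn^2}f_u\,du,
\]
for arbitrary starting states and arbitrary $t_n\in[\delta,T]$. We may pass to subsequences.

\paragraph{Compactness}
Put $G_n:=n^{I/2}\sqrt{(t_n-\delta)\eps+\overline f_n}$. The triangle inequality in $L^2(du)$ and \eqref{eq:total} give
\begin{equation}\label{eq:Gn}
\cE(G_n)\le C_\delta n^{I-2}.
\end{equation}
By \eqref{eq:elliptic}, the multilinear interpolations of $y\mapsto G_n(s,ny)$ are bounded in $H^1(O)$, where $O=\{y\in(0,\infty)^I:|y|<2A\}$. Along a subsequence they converge to some $G(s,\cdot)\in H^1(O)$ in $L^2(O)$, and their traces converge in $L^2(\partial O)$.

By \eqref{eq:Gn}, using piecewise constant interpolation instead, or shifting $x$ by a bounded vector, changes these functions by $O(n^{-1})$ in $L^2(O)$. It changes their values on the faces $\{y_i=0\}$ by $O(n^{-1/2})$ in $L^2$. In particular, the image of $\nu\overline f_n$ under $x\mapsto x/n$ converges to $\pi(s)F(s,y)\,dy$, where $F=G^2-\text{const}$.

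\paragraph{Identification of the limit}
Apply Dynkin's formula to a smooth function $\phi(s,x/n)$ with compact support in $O$. It gives $\nu(\overline f_nL\phi)=O(n^{-2})$, while $nL\phi-(\rho-s)\cdot\nabla\phi\to0$ uniformly. So $F(s,\cdot)$, and with it $G(s,\cdot)$, is constant in the direction $\rho-s$.

The form $\cE$ contains the switches from $(s,x)$ with $x_i=1$ to $(s^{ij},x-e_i+ke_j)$. For a fixed possible value $k$ of $\beta_j'$, their weights are at least $c$. Surface integrals correspond to lattice sums multiplied by $n^{1-I}$. So \eqref{eq:Gn} shows that $G(s,\cdot)$ and $G(s^{ij},\cdot)$ have the same trace on $\{y_i=0\}$. By Lemma~\ref{lem:rigid}, $F(s,y)=F(|y|)$. This proves the claim for the first function in \eqref{eq:Psi}.

For the second function, use the convergence of the traces, the limit $s_i\nu_{i,s_i}(1)\to s_i-\rho_i$ at attended queues, and \eqref{eq:Lambda}:
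\begin{align*}
n\,\nu(\overline f_n\chi\,\Xi)&\to\sum_s\pi(s)\sum_{i:s_i>0}(s_i-\rho_i)\sum_{j:s_j=0}\frac{\rho_j\ex B_j'}{\Lambda(s)}\int F(w)\chi(w)\frac{w^{I-2}}{(I-2)!}\,dw\\
&=\int F(w)\chi(w)\,\frac bw\,\frac{w^{I-1}}{(I-1)!}\,dw=\int_OF(|y|)\chi(|y|)\frac b{|y|}\,dy.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Theorem~\ref{th:process}}

\paragraph{Removing the stopping}
Suppose that $\varphi$ and $\chi$ vanish when the total workload is outside $[2a,A/2]$. Start an excursion whenever $\ow^\ssn$ is in this interval and none is running, and end it when $\ow^\ssn$ leaves $[a,A]$. The martingale part of $W$ has a bounded variance rate. By \eqref{eq:Xi}, \eqref{eq:switches} and Doob's inequality, there is $\delta>0$ such that each excursion lasts at least $\delta$ units of scaled time with conditional probability at least $1/2$. So the number of excursions before $T$ has a bounded mean, and Lemma~\ref{lem:average} gives
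\begin{equation}\label{eq:unstopped}
\int_0^t\Psi_n(Z(n^2u))\,du\to0\quad\text{in probability.}
\end{equation}
This holds uniformly in $t\le T$. Indeed, we may assume $\varphi,\chi\ge0$. The integral is then the difference of two non-decreasing processes, one of which is uniformly Lipschitz.

\paragraph{Tightness}
Call $\psi$ a {\it test function} if $\psi'$ is smooth with compact support in $(0,\infty)$, and put
\[
\mathcal A\psi(w):=\tfrac12\sigma^2\psi''(w)+(b/w-\theta)\psi'(w).
\]
Since $\ex B_i^2=\ex\beta_i^2+\ex\beta_i$, we have $\sigma^2=\sum_i\lambda_i\ex\beta_i^2+\sum_mv_m$. With $w=|x|/n$, Taylor's formula gives
\[
n^2L\psi(w)=\tfrac12\sigma^2\psi''(w)+(n\,\Xi-\theta)\psi'(w)+O\big(\chi(w)\,\Xi\big)+o(1),
\]
where $\chi$ is a cut-off function equal to $1$ near the support of $\psi'$. By \eqref{eq:unstopped},
\begin{equation}\label{eq:mart}
\psi(\ow^\ssn(t))-\psi(\ow^\ssn(0))-\int_0^t\mathcal A\psi(\ow^\ssn(u))\,du
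\end{equation}
is a martingale plus an error that vanishes in probability, uniformly on $[0,T]$. The predictable quadratic variation of the martingale grows at rate at most $C\sup(\psi')^2$. The largest jump of $\ow^\ssn$ on $[0,T]$ has mean $O(n^{-1}\log n)$. Hence $\psi(\ow^\ssn)$ is tight, with continuous limits.

Take $\psi(w)=\psi_1(w/A)$, where $\psi_1=0$ on $[0,1/2]$ and $\psi_1=1$ on $[1,\infty)$. Both $\psi'$ and $\mathcal A\psi$ are $O(1/A)$, so $\sup_{t\le T}\ow^\ssn(t)$ is tight. On bounded intervals, test functions approximate $w\mapsto w$ uniformly. Therefore $\ow^\ssn$ is tight, with continuous limits.

\paragraph{Behavior at zero}
Take a smooth convex $\psi$ with $\psi(0)=0$, $0\le\psi'\le2\delta$, $\psi''\ge1$ on $[0,\delta]$, and $\psi''$ of bounded support. Setups can only increase $\psi$, so
\[
n^2L\psi(w)\ge\tfrac12\sigma^2\ind\{w\le\delta\}-2|\theta|\delta-o(1).
\]
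Stop at time $T$ or when $\ow^\ssn$ exceeds $A$. By Dynkin's formula, the expected time spent in $[0,\delta]$ until then is at most $C(A+T)\delta+o(1)$. Together with \eqref{eq:unstopped}, this proves \eqref{eq:averaging} for all bounded continuous $\varphi$. It also shows that a limit point $\ow$ spends zero time at $0$.

\paragraph{Identification of the limit}
For a limit point $\ow$, the process \eqref{eq:mart} is a martingale. Since $\psi^2$ is a test function too, its quadratic variation is $\int\sigma^2\psi'(\ow)^2\,du$. Choose $\psi'(w)=2w\chi(w)$, where $\chi$ is a cut-off function equal to $1$ on $[\delta,A]$ with $|w\chi'(w)|\le C$. Then $\mathcal A\psi$ is bounded uniformly in $\delta$, and it equals $\alpha\sigma^2-2\theta w$ on $[\delta,A]$. Let $\delta\to0$ and then $A\to\infty$. As no time is spent at $0$, the process $Y=\ow^2$ solves \eqref{eq:sde}.

By Girsanov's theorem, \eqref{eq:sde} reduces to the squared Bessel equation. So its solution is unique in law \cite[Chapter~XI]{RY}.\qed

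\subsection{Proof of Theorem~\ref{th:stationary}}

The main task is to show that setups cannot hold the workload far above the level $n$.

\paragraph{Few switches at high workload}
We claim that for each $\eta>0$ there is $A$ with the following property for all large $n$. From any state $z=(s,x)$ with $w:=|x|\ge An$, there is a stopping time $\tau_z\le n^2$ such that
\begin{equation}\label{eq:high}
w/2\le W\le2w\ \text{ on }[0,\tau_z),\qquad\ex_z\tau_z\ge n^2/2,\qquad\ex_z\int_0^{\tau_z}\Xi\,dt\le\eta n.
\end{equation}

Let $\Omega$ consist of the states $(s',x')$ with $w/2\le|x'|\le2w$ and $\max_i|x_i'-x_i|\le C_1n^2$. Put $\tau_z=\tau\wedge n^2$. By \eqref{eq:disp}, we can fix $C_1$ so that the second condition fails before time $n^2$ with probability at most $1/4$. Take
\[
R=2\min(w,C_1n^2),\qquad N=(R/n)^{1/(2I)},\qquad l_k=nN^{k-1}\quad(1\le k\le I).
\]
When $A$ and $n$ are large, so is $N$, and $l_I<\min(w/(2I),n^2)$.

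If a state of $\Omega$ has a coordinate at most $n$, then for some $k<I$ it has a set $J$ of $k$ coordinates at most $l_k$, while all the others exceed $l_{k+1}$. Fix $J$, and cut $[0,n^2]$ into intervals of length $\gamma l_{k+1}$, with $\gamma$ a small constant. In each interval, wait until this event first occurs. By \eqref{eq:disp}, the process then follows the local chain to the end of the interval, except with probability $e^{-cn}$. By Lemma~\ref{lem:local}(a), the event occupies an expected time of at most $Cl_k$ per interval. Hence
\[
\int_0^{n^2}\mu_t\{x_{(1)}\le n\}\,dt\le Cn^2/N.
\]
By \eqref{eq:energy}, the integral of $\cE(g_t)$ over $[n^2/N^2,n^2]$ is at most $C\log^2N$. On this interval use \eqref{eq:trace} with $m=n$, and on $[0,n^2/N^2]$ use \eqref{eq:switches}. We obtain
\[
\ex_z\int_0^{\tau_z}\Xi\,dt\le CnN^{-1/2}\log N,
\]
which is at most $\eta n$ for large $A$ and $n$. Finally, by \eqref{eq:Xi} and Doob's inequality, $W$ leaves $[w/2,2w]$ by time $\tau_z$ with probability at most $Cn/w\le1/4$. So $\pr_z\{\tau_z=n^2\}\ge1/2$, and \eqref{eq:high} is proved.

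\paragraph{Moments}
Fix a starting state. For $0<\zeta\le n^{-2}$, let $m_\zeta$ be the law of $Z$ at an independent exponential time of rate $\zeta$. All its moments are finite.

Whenever $W\ge An$ and no period is running, start a period of length $\tau_z$, where $z$ is the current state. Within a period, $e^{-\zeta t}$ varies by a factor of at most $e$. Summing \eqref{eq:high} over the periods gives, for integer $p\ge1$,
\[
m_\zeta\big(W^p\,\Xi\,\ind\{W\ge An\}\big)\le\frac{2e4^p\eta}{n}\,m_\zeta(W^p).
\]
We also have
\[
LW^{p+1}\le(p+1)W^p(\Xi-\theta_n/n)+C_pW^{p-1},\qquad m_\zeta(LW^{p+1})\ge-\zeta W(0)^{p+1}.
\]
Choosing $\eta$ small in terms of $p$ and $\theta$, we conclude that
\begin{equation}\label{eq:moments}
m_\zeta(W^p)\le C_p\,n\big(n^pm_\zeta(\Xi)+m_\zeta(W^{p-1})+\zeta W(0)^{p+1}\big).
\end{equation}

Since $\Xi$ is bounded, the case $p=1$ shows that $m_\zeta(W)$ stays bounded as $\zeta\to0$. So $m_\zeta$ has a limit point, which is a stationary distribution. Moreover, $m_\zeta(LW)=\zeta(m_\zeta(W)-W(0))\to0$, that is, $m_\zeta(\Xi)\to\theta_n/n$. Induction in \eqref{eq:moments} and Fatou's lemma give $\ex W^p\le C_pn^p$ in steady state.

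The stationary distribution is unique, because one state is accessible from all others. Indeed, with positive probability no customer arrives while the servers empty every queue, move to a prescribed configuration, and reduce each attended queue to one stage.

\paragraph{Identification of the limit}
Apply Theorem~\ref{th:process} to the stationary chains, along a subsequence on which $W/n$ converges in distribution. The limit law is stationary for $\ow$. So it has no atom at $0$, and it integrates $\mathcal A\psi$ to zero for every test function $\psi$. Thus it solves
\[
\tfrac12\sigma^2F'=(b/w-\theta)F
\]
on $(0,\infty)$ in the sense of distributions, and it is the law of $\Gamma$. By stationarity and \eqref{eq:averaging},
\[
\ex\varphi(S,X/n)\to\ex\overline\varphi(\Gamma)=\ex\varphi(S_*,\Gamma U).
\]
The moments converge by the bounds above.

\paragraph{Sojourn times}
Let $Q_i$ be the stationary number of customers in queue~$i$. The stage counts of the waiting customers have not yet influenced the servers. Given their number, they are therefore i.i.d.\ copies of $\beta_i$. The rest of $X_i$ belongs to the service or setup in progress. This part has a bounded mean: such tasks start at a bounded rate, and a task of $k$ stages contributes at most $Ck^2$ to its expected time integral. Hence $Q_i/n\to\Gamma U_i/\ex B_i$ in distribution, and the means converge.

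A customer's sojourn time does not depend on later arrivals to the same queue. So the distributional form of Little's law~\cite{KS} applies: $Q_i$ is distributed as a Poisson variable with random mean $\lambda_i^\ssn T_i$. Both claims about $T_i$ follow, since $\ex\Gamma=(\sigma^2+2b)/(2\theta)$ and $\ex U_i=1/I$.\qed

\section*{Appendix}

{\it Proof of Proposition~\ref{prop:exact}.}
Up to a constant, the claimed distribution is
\[
\widetilde\nu(s,x)=\pi(s)\prod_{i:s_i=0}q^{x_i}\prod_{i:s_i=1}w_i(x_i),\qquad w_i(x):=\sum_{k=1}^x(1-\rho_i)\rho_i^{k-1}q^{x-k}.
\]
We compute $(\widetilde\nu L)/\widetilde\nu$. Arrivals to a free queue~$i$ contribute $(1-q)\rho_i-\rho_i\ind\{x_i=0\}$. For $x\ge1$ we have
\[
w_i(x+1)=(q+\rho_i)w_i(x)-q\rho_iw_i(x-1),
\]
so arrivals and services at an attended queue~$i$ contribute $-(1-q)(1-\rho_i)$. By \eqref{eq:Lambda}, the terms with the factor $1-q$ cancel.

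It remains to add the inflow from switches that leave a queue~$i$ empty. A setup at queue~$j$ turns the weight $q^{x_j}$ into exactly $w_j(x_j)$, and $w_i(1)=1-\rho_i$. By Lemma~\ref{lem:balance}, this inflow contributes $\rho_i\ind\{x_i=0\}$. Hence $\widetilde\nu L=0$. Uniqueness follows as in the proof of Theorem~\ref{th:stationary}.\qed

\end{document}
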